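\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{slashed}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ar}{A^{\mathrm{rad}}}
\newcommand{\Ac}{A^{\mathrm{c}}}
\newcommand{\pas}{\psi_{\mathrm{asy}}}
\newcommand{\ep}{\varepsilon}

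\begin{document}

\title{Scattering from infinity of the Maxwell Dirac Equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the massive Maxwell Dirac equations on $\R^{1+3}$ backwards from scattering data of arbitrary size. The data consist of two spinor amplitudes at timelike infinity and a free electromagnetic potential, which may decay like $\abs{x}^{-\beta}$ for any $\beta>1/2$. They need only finitely many derivatives, and the number does not depend on their size. We show that they are attained by a solution in Lorenz gauge defined for all large times, and that this solution is unique among those whose spinor decays at the linear rate and approaches its asymptotic form at some polynomial rate. This removes the smallness assumption from the construction of modified wave operators near infinity, which goes back to Flato, Simon and Taflin. The proof adapts the scheme that He used for the massless Maxwell Klein Gordon equations. The new ingredient is an estimate, based on charge conservation and a Gordon type identity, which shows that the apparently critical coupling of the two remainders is of short range.
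\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Maxwell Dirac (MD) equations are the classical field equations of quantum electrodynamics. They couple a spinor $\psi:\R^{1+3}\to\mathbb{C}^4$ to an electromagnetic field $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ through
\begin{equation}\label{eq:md}
i\gamma^\mu(\partial_\mu-iA_\mu)\psi=\psi,\qquad
\partial^\nu F_{\mu\nu}=J_\mu[\psi],\qquad J^\mu[\psi]=\overline{\psi}\gamma^\mu\psi .
\end{equation}
The mass is positive and has been scaled to $1$. The metric is $\eta=\operatorname{diag}(-1,1,1,1)$, and $x^0=t$. The Dirac matrices satisfy $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2\eta^{\mu\nu}$, with $\gamma^0$ Hermitian and $\gamma^1,\gamma^2,\gamma^3$ anti-Hermitian, and $\overline\psi=\psi^*\gamma^0$. The charge $\int\abs{\psi}^2dx$ is conserved. The energy is conserved too, but it has no sign.

We work in the Lorenz gauge
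\begin{equation}\label{eq:lorenz}
\partial^\mu A_\mu=0 .
\end{equation}
With $\slashed A=\gamma^\mu A_\mu$ and $\Box=-\partial_t^2+\Delta$, the system then becomes the reduced MD equations
\begin{equation}\label{eq:rmd}
\cL_A\psi:=(i\gamma^\mu\partial_\mu+\slashed A-1)\psi=0,\qquad \Box A_\mu=-J_\mu[\psi].
\end{equation}

Two basic questions of scattering theory concern the backward problem.
\begin{itemize}
\item[(i)] \emph{Existence of scattering states}: can the behavior of a solution as $t\to\infty$ be prescribed?
\item[(ii)] \emph{Uniqueness of scattering states}: does this behavior determine the solution?
\end{itemize}
For small data, modified wave operators were constructed by Flato-Simon-Taflin \cite{FST87,FST97}. To our knowledge both questions have remained open for large data. The reason is that the potential generated by the spinor decays only like $1/t$, so that starting at a late time does not make its effect small. In this paper we answer both questions for data of any size. Our starting point is the work of He \cite{He} on the backward problem for the massless Maxwell Klein Gordon equations with small data.

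\subsection{Statement of the main results}

Let $r=\abs{x}$ and $y=x/t$. Inside the forward light cone we set
\[
\tau=\sqrt{t^2-r^2},\qquad \Gamma=\gamma^\mu\partial_\mu\tau=\frac{\gamma^0-y^k\gamma^k}{\sqrt{1-\abs{y}^2}} .
\]
Note that $\Gamma^2=1$.

\subsubsection{Scattering data}
Fix $1/2<\beta<1$. A set of \emph{scattering data} $(b_+,b_-,\Ar)$ consists of
\begin{itemize}
\item two functions $b_\pm:\R^3\to\mathbb{C}^4$ which vanish for $\abs{y}\geq1$ and satisfy $\Gamma b_\pm=\pm b_\pm$ for $\abs{y}<1$;
\item a real solution $\Ar$ of $\Box\Ar_\mu=0$, $\partial^\mu\Ar_\mu=0$ on $\R^{1+3}$.
\end{itemize}
We measure the data by
\begin{equation}\label{eq:datanorm}
\norm{(b_+,b_-,\Ar)}_{N,\beta}=\sum_\pm\norm{b_\pm}_{C^N(\R^3)}+\sum_{\abs{I}\leq N}\sup_{x\in\R^3}\jb{x}^{\beta+\abs{I}}\abs{\partial^I\Ar(0,x)},
\end{equation}
where $\partial^I$ denotes spacetime derivatives. The amplitudes define the spinor
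\begin{equation}\label{eq:psi0}
\psi_0=t^{-3/2}\bigl(e^{-i\tau}b_+(x/t)+e^{i\tau}b_-(x/t)\bigr).
\end{equation}
This is the form taken by the leading term of a free Dirac wave with Schwartz data, see \cite[Section 7.2]{Horm}.

\subsubsection{Long range corrections}
The non-oscillating part of $J[\psi_0]$ and its advanced potential are
\begin{equation}\label{eq:coulomb}
J_\infty^\mu=\frac{x^\mu}{t^4}\bigl(\abs{b_+}^2+\abs{b_-}^2\bigr)(x/t),\qquad
\Ac_\mu(t,x)=\frac1{4\pi}\int_{\R^3}J_{\infty,\mu}(t+\abs{z},x+z)\,\frac{dz}{\abs{z}} .
\end{equation}
The potential $\Ac$ is homogeneous of degree $-1$. As in \cite{FST97}, the spinor is corrected by the integral of the potential along timelike rays. For $t\geq1$ and $\abs{y}<1$ we put
\begin{equation}\label{eq:phase}
\Theta(t,ty)=\int_1^t\bigl[(\Ar+\Ac)_0+y^k(\Ar+\Ac)_k\bigr](s,sy)\,ds,\qquad \pas=e^{i\Theta}\psi_0,
\end{equation}
and we set $\pas=0$ for $r\geq t$. The contribution of $\Ac$ to $\Theta$ is a function of $y$ times $\ln t$. The contribution of $\Ar$ can be as large as $t^{1-\beta}$.

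\subsubsection{Statement of the main theorem}
We write $\dot H^1$ for the space of $f\in L^6(\R^3)$ with $\nabla f\in L^2$.

\begin{thm}[Main theorem]\label{thm:main}
Let $1/2<\beta<1$ and $\delta=2\beta-1$. There is an integer $N$, depending only on $\beta$, with the following property. For every $D>0$ there are $T\geq1$ and $C>0$, depending only on $\beta$ and $D$, such that the following holds for all scattering data with $\norm{(b_+,b_-,\Ar)}_{N,\beta}\leq D$.
\begin{itemize}
\item[(i)] The MD equations \eqref{eq:md} have a solution on $[T,\infty)\times\R^3$ which satisfies the Lorenz gauge condition, has $\psi,\partial A\in C([T,\infty);H^2)$ and $A\in C([T,\infty);\dot H^1)$, and obeys
\begin{align}
\norm{(\psi-\pas)(t)}_{H^2}+t^{3/2}\norm{(\psi-\pas)(t)}_{L^\infty}&\leq Ct^{-\delta},\label{eq:main1}\\
\norm{\partial(A-\Ar-\Ac)(t)}_{H^2}&\leq Ct^{-1/2-\delta}.\label{eq:main2}
\end{align}
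\item[(ii)] Let $(\psi',A')$ be a distributional solution of \eqref{eq:rmd} on $[T',\infty)\times\R^3$, $T'\geq1$, such that $\psi'$ and $\partial_tA'$ are continuous in time with values in $L^2$, and $A'$ with values in $\dot H^1$. Suppose that for some $\ep>0$
\begin{equation}\label{eq:class}
\sup_{t\geq T'}\Bigl(t^{3/2}\norm{\psi'(t)}_{L^\infty}+t^{\ep}\norm{(\psi'-\pas)(t)}_{L^2}\Bigr)<\infty,\qquad
\lim_{t\to\infty}\norm{\partial(A'-\Ar)(t)}_{L^2}=0 .
\end{equation}
Then $(\psi',A')=(\psi,A)$ for $t\geq\max\{T,T'\}$.
\end{itemize}
\end{thm}

\begin{rem}
Neither the spinor nor the radiation is assumed small. The charge of the solution is $\norm{b_+}_{L^2}^2+\norm{b_-}_{L^2}^2$, and it can be arbitrary. The supports of $b_\pm$ may reach the light cone. The condition $\beta>1/2$ is exactly what makes the energy of $\Ar$ finite for all data allowed by \eqref{eq:datanorm}. In particular potentials with a $1/r$ tail are included.
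\end{rem}

\begin{rem}
The theorem constructs the solution only for $t\geq T$. Continuing it to $t=0$ is a matter of global existence for the Cauchy problem with large data, which is not known and which we do not address. Nor do we claim asymptotic completeness. For large data it fails, because there are stationary solutions \cite{EGS}.
\end{rem}

\subsection{Related works}

Local existence for the MD equations goes back to Gross \cite{Gross}, and an almost optimal local theory is due to D'Ancona-Foschi-Selberg \cite{DFS}. Small global solutions were studied by Georgiev \cite{Georgiev} and Psarelli \cite{Psarelli}. Flato-Simon-Taflin constructed modified wave operators on a set of small entire data in \cite{FST87}, and developed a complete scattering theory for small smooth data in \cite{FST97}. More recently, Herr-Ifrim-Spitz \cite{HIS} and Cho-Lee \cite{CL} proved modified scattering for small solutions of the forward problem. Borges \cite{Borges} treated modified scattering and asymptotic completeness for a massive Dirac-wave system.

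The method of solving from infinity that we follow was developed by Lindblad-Schlue \cite{LS} for systems with the weak null condition. He \cite{He} extended it to the massless Maxwell Klein Gordon equations, where the nonlinearity contains undifferentiated fields. Chen-Lindblad \cite{ChenLind} and Chen \cite{Chen} treated wave Klein Gordon systems and the massive Maxwell Klein Gordon equations with small data. Dai-Mei-Wei-Yang \cite{DMWY} allowed large data for the massless Maxwell Klein Gordon equations, which have a positive energy and are conformally invariant. The massive MD equations have neither property.

For nonrelativistic models more is known. Ginibre-Velo \cite{GV} constructed modified wave operators with large data for the Maxwell-Schr\"odinger system by separating phase and amplitude. For the long range nonlinear Schr\"odinger equation with large data see Kawamoto-Mizutani \cite{KM} and Shen-Wu \cite{SW}. The principle that a change of phase does not act back on the density underlies these works, and it appears in \cite{SW} as a nilpotent structure. Proposition \ref{prop:key} below is a form of this principle for the Dirac current.

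\subsection{Sketch of the proof}

\subsubsection{Discussion of the difficulties}
Following \cite{He}, we build an approximate solution $(\Psi,\bA)$ from the data and solve backwards for the remainders $u=\psi-\Psi$ and $v=A-\bA$. Their linearized equations are
\begin{equation}\label{eq:linintro}
\cL_{\bA}u=-\slashed v\Psi,\qquad \Box v^\mu=-j^\mu[u],\qquad j^\mu[u]:=2\operatorname{Re}\bigl(\overline\Psi\gamma^\mu u\bigr).
\end{equation}
As in \cite{He}, the potential $v$ occurs without a derivative and has to be recovered from a Hardy inequality. Since $\abs{\Psi}\lesssim Dt^{-3/2}$, the quantities $X=\norm{u}_{L^2}$ and $Y=t^{1/2}\norm{\partial v}_{L^2}$ satisfy
\[
X(t)\lesssim D\int_t^\infty Y(s)\frac{ds}{s},\qquad Y(t)\lesssim D\int_t^\infty\Bigl(\frac ts\Bigr)^{1/2}X(s)\frac{ds}{s}.
\]
These inequalities are scale invariant. They close in a space with weight $t^\theta$ only if $D$ is small compared to $\theta$.

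\subsubsection{Construction of the approximate solution}
Up to a gauge phase, $\Psi$ is a finite sum of harmonics $e^{i\ell\tau}$ with slowly varying amplitudes. We correct the spinor and the potential in turn. A correction of the potential changes the phase of $\Psi$ at the same order, but this leaves the current unchanged, so each round gains a factor $t^{-\delta}$. We stop after a number of rounds that depends only on $\beta$. This is done in Section \ref{sec:app}.

\subsubsection{Estimate for the main error term}
In \cite{He} the worst coupling term is treated by integrating by parts, substituting the equation, and applying a Hardy inequality along outgoing null rays. A massive field travels along the timelike rays $x=ty$, and we carry out the corresponding steps on these. Integrating by parts and substituting the Dirac equation shows that $j^k-y^kj^0$ is a derivative plus a lower order term. This is a version of the Gordon decomposition \cite{Gordon}. Charge conservation then becomes a transport equation for $j^0$ along the rays, which we integrate from infinity. It shows that $j^0$ is smaller than expected by $t^{-\delta}$, at the price of two derivatives. By interpolation it is smaller by $t^{-\delta/2}$ at the price of one derivative, and the wave equation gives that derivative back. So the coupling in \eqref{eq:linintro} is of short range for every $\theta>0$, whatever the size of $D$. Because the spinor lives inside the light cone, weights in $t$ take the place of the conformal weights of \cite{He}.

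\subsubsection{MD equations}
We use this estimate with $\theta=3$ in Section \ref{sec:reduced} to solve the reduced equations. In Section \ref{sec:md} we recover the Lorenz gauge condition, and we use the same estimate with a small $\theta$ to prove uniqueness.

\section{Preliminaries}

\subsection{Notation and conventions}
Greek indices run from $0$ to $3$, and the index $k$ from $1$ to $3$. We write $\partial$ for the spacetime gradient and $S=x^\mu\partial_\mu$. In the coordinates $(t,y)$ we have $S=t\partial_t$. Constants in $\lesssim$ may depend on $\beta$, $D$ and the weight exponent $\theta$. They never depend on $T$.

Let $A$ be a real potential. If $\chi\in C^1$ and $u,\cL_Au\in L^2_{loc}$, then
\begin{equation}\label{eq:green}
i\partial_\mu\bigl(\overline\chi\gamma^\mu u\bigr)=\overline\chi\,\cL_Au-\overline{\cL_A\chi}\,u .
\end{equation}
Here we used $\overline{\gamma^\mu\chi}=\overline\chi\gamma^\mu$, which also shows that $\overline\chi\slashed A\chi$ is real. For a real function $\vartheta$,
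\begin{equation}\label{eq:gauge}
\cL_A(e^{i\vartheta}\psi)=e^{i\vartheta}\cL_{A-\partial\vartheta}\psi,\qquad J[e^{i\vartheta}\psi]=J[\psi].
\end{equation}
The Clifford relations give
\begin{equation}\label{eq:square}
\cL_A(\cL_A+2)=\Box-1+\cR_A,\qquad
\cR_A=-2iA^\mu\partial_\mu+i\gamma^\mu\gamma^\nu(\partial_\mu A_\nu)-A^\mu A_\mu ,
\end{equation}
and
\begin{equation}\label{eq:anti}
\Lambda^k\Gamma=-\Gamma\Lambda^k,\qquad\text{where}\quad\Lambda^k=\gamma^k-y^k\gamma^0 .
\end{equation}
If $\Gamma b=\pm b$, then \eqref{eq:anti} implies $\overline b\Lambda^kb=0$, that is, $\overline b\gamma^\mu b=\abs{b}^2x^\mu/t$. Hence
\begin{equation}\label{eq:J0}
J^\mu[\psi_0]=J^\mu_\infty+2t^{-3}\operatorname{Re}\bigl(e^{2i\tau}\,\overline{b_+}\gamma^\mu b_-\bigr).
\end{equation}

For functions on $[T,\infty)\times\R^3$, $n\in\{0,1,2\}$ and $\theta>0$ we define
\begin{equation}\label{eq:norms}
\norm{u}_{n,\theta}=\sup_{t\geq T}t^\theta\norm{u(t)}_{H^n},\qquad
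\norm{v}_{Y_{n,\theta}}=\norm{\partial v}_{n,\theta+1/2},\qquad
\norm{v}_{Z_\theta}=\sup_{t\geq T}t^{\theta-1/2}\norm{v(t)}_{L^2(r\leq t)} .
\end{equation}
Let $X_{n,\theta}$ be the Banach space of $u\in C([T,\infty);H^n)$ with $\norm{u}_{n,\theta}<\infty$. Let $Y_{n,\theta}$ be the Banach space of real potentials $v\in C([T,\infty);\dot H^1)$ with $\partial v\in X_{n,\theta+1/2}$.

\subsection{Energy estimates}
We use two operators which solve linear equations with zero data at $t=\infty$. For the wave equation, let
\begin{equation}\label{eq:E}
\cE g(t)=\int_t^\infty\frac{\sin\bigl((s-t)\abs{\nabla}\bigr)}{\abs{\nabla}}\,g(s)\,ds .
\end{equation}
For $g\in L^1_tL^2_x$ this is the unique solution of $\Box\cE g=-g$ with values in $\dot H^1$ whose energy tends to zero. The operator $\cE$ commutes with translations, and hence with derivatives. By Kirchhoff's formula,
\begin{equation}\label{eq:Ekernel}
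\cE g(t,x)=\frac1{4\pi}\int_{\R^3}g(t+\abs{z},x+z)\,\frac{dz}{\abs{z}} .
\end{equation}

For the Dirac equation, let $\bA$ be a real $C^2$ potential on $t\geq1$ with
\begin{equation}\label{eq:Abounds}
\abs{\bA}\lesssim1,\qquad\abs{\partial^I\bA}\lesssim t^{-1}\quad\text{for }1\leq\abs{I}\leq2 .
\end{equation}
The equation $\cL_{\bA}u=0$ has a unitary propagator on $L^2$. So for $f\in L^1_tL^2_x$ there is a unique $\cG f\in C([T,\infty);L^2)$ with $\cL_{\bA}\cG f=f$ and $\norm{\cG f(t)}_{L^2}\to0$. It satisfies $\norm{\cG f(t)}_{L^2}\leq\int_t^\infty\norm{f(s)}_{L^2}ds$.

\begin{lem}\label{lem:energy}
For $n\in\{0,1,2\}$ and $\theta>0$, the functions $\cG f$ and $\partial\cE g$ are continuous in time with values in $H^n$ whenever the right-hand sides below are finite, and
\[
\norm{\cG f}_{n,\theta}\lesssim\norm{f}_{n,\theta+1},\qquad
\norm{\cE g}_{Y_{n,\theta}}\lesssim\norm{g}_{n,\theta+3/2}.
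\]
\end{lem}

\begin{proof}
The second bound and the case $n=0$ of the first follow by integrating in time. For $n\geq1$, suppose first that $f$ vanishes for large $t$. Then $u=\cG f$ is continuous with values in $H^n$. Commuting spatial derivatives through the equation and using \eqref{eq:Abounds}, we get
\[
\norm{u(t)}_{H^n}\lesssim\int_t^\infty\bigl(\norm{f(s)}_{H^n}+s^{-1}\norm{u(s)}_{H^{n-1}}\bigr)\,ds .
\]
The bound follows by induction on $n$. For general $f$ we truncate at $t=R$ and let $R\to\infty$. The truncated solutions converge in $X_{n,\theta/2}$, by the bound just proved with $\theta/2$ in place of $\theta$.
\end{proof}

\subsection{Hardy inequality and a local estimate}
Hardy's inequality $\norm{v/r}_{L^2}\leq2\norm{\nabla v}_{L^2}$ on $\dot H^1$ gives
\begin{equation}\label{eq:hardy}
\norm{v}_{L^2(r\leq t)}\leq2t\norm{\nabla v}_{L^2},\qquad\text{and so}\qquad\norm{v}_{Z_\theta}\leq2\norm{v}_{Y_{0,\theta}} .
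\end{equation}
We need to improve on this for $v=\cE g$ when $g$ is small in a weak sense. Define
\[
\norm{g}_{(t)}=\norm{(t^{-2}-\Delta)^{-1/2}g}_{L^2(\R^3)} .
\]
This norm increases with $t$, and
\begin{equation}\label{eq:weaknorm}
\norm{g}_{(t)}\leq t\norm{g}_{L^2},\qquad\norm{g}_{(t)}\lesssim\norm{g}_{L^{6/5}},\qquad
\norm{t^{-3}\rho(\cdot/t)}_{(t)}=t^{-1/2}\norm{\rho}_{H^{-1}} .
\end{equation}

\begin{lem}\label{lem:local}
Let $\theta>0$ and $\kappa\geq0$. Suppose that for $s\geq T$
\[
\norm{g(s)}_{L^2}\leq Ms^{-3/2-\theta},\qquad\norm{g(s)}_{(s)}\leq Ms^{-1/2-\theta-\kappa}.
\]
Then $\norm{\cE g}_{Z_\theta}\lesssim MT^{-\kappa/3}$.
\end{lem}

\begin{proof}
Split $g(s)$ into the frequencies $\abs{\xi}\geq1/t$ and $\abs{\xi}<1/t$. We use Plancherel's theorem for the first part and \eqref{eq:hardy} for the second. This gives
\[
\Bigl\Vert\frac{\sin((s-t)\abs{\nabla})}{\abs{\nabla}}g(s)\Bigr\Vert_{L^2(r\leq t)}\lesssim\norm{g(s)}_{(t)} .
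\]
For $s\geq t$ we have
\[
\norm{g(s)}_{(t)}\leq\bigl(t\norm{g(s)}_{L^2}\bigr)^{2/3}\norm{g(s)}_{(s)}^{1/3}\leq Mt^{2/3}s^{-7/6-\theta-\kappa/3}.
\]
Integrating in $s$ yields $\norm{\cE g(t)}_{L^2(r\leq t)}\lesssim Mt^{1/2-\theta-\kappa/3}$.
\end{proof}

\section{The approximate solution}\label{sec:app}

The goal of this section is the following proposition.

\begin{prop}\label{prop:app}
There is $N=N(\beta)$ such that for all scattering data with $\norm{(b_+,b_-,\Ar)}_{N,\beta}\leq D$ there are a spinor $\Psi$ and a real potential $\bA$ on $t\geq1$ with the following properties. The spinor $\Psi$ and the errors
\[
e=\cL_{\bA}\Psi,\qquad h=\Box\bA+J[\Psi]
\]
vanish for $r\geq t$, the potential $\bA$ takes values in $\dot H^1$, and
\begin{align}
&\abs{\partial^I\Psi}\lesssim t^{-3/2},\qquad\abs{\partial^I(\Psi-\pas)}\lesssim t^{-3/2-\delta},&&\abs{I}\leq3,\label{eq:app1}\\
&\abs{\bA}\lesssim t^{-\beta},\qquad\abs{\partial^I\bA}\lesssim t^{-1},\qquad\abs{\partial^I(\bA-\Ar-\Ac)}\lesssim(t+r)^{-2-\delta},&&1\leq\abs{I}\leq3,\label{eq:app2}\\
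&\abs{(\cL_{\bA}+2)(\Lambda^k\Psi)}\lesssim t^{-3/2-\delta},\label{eq:app3}\\
&\abs{\partial^Ie}+\abs{\partial^Ih}\lesssim t^{-7},&&\abs{I}\leq3.\label{eq:app4}
\end{align}
\end{prop}

We first assume that \eqref{eq:datanorm} is finite for every $N$. We count derivatives at the end of the section. We shall often use that $0<\delta<\beta<1$.

\subsection{Symbol classes}
Let $\cS^a$ be the class of smooth functions on $[1,\infty)\times\R^3$ with $\abs{\partial^If}\lesssim_I(t+r)^{a-\abs{I}}$ for all $I$. For a smooth function on the cone $\{t\geq1,\ r<t\}$, consider the bounds
\begin{equation}\label{eq:symbol}
\abs{S^m\partial_y^If}\lesssim_{m,I,p}t^a(1-\abs{y})^{-p}.
\end{equation}
We write $f\in\cM^a$ if for all $m,I$ this holds with some $p$. We write $f\in\cS^a_0$ if it holds for all $m,I$ and all real $p$. After extension by zero, $\cS_0^a$ is the set of elements of $\cS^a$ that vanish for $r\geq t$, by Taylor's formula. The functions may be vector or matrix valued.

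In each class $\partial$ lowers the order by one. Moreover
\[
\cS^a\subset\cM^a,\qquad\cM^a\cM^b\subset\cM^{a+b},\qquad\cM^a\cS_0^b\subset\cS_0^{a+b},\qquad\tau^a\in\cM^a,\qquad\partial\tau,\ \Gamma\in\cM^0 .
\]
The ray integral $\int_1^tf(s,sy)\,ds$ maps $\cM^a$ to $\cM^{a+1}$ if $a>-1$. The ray integral $\int_t^\infty f(s,sy)\,ds$ maps $\cM^a$ to $\cM^{a+1}$, and $\cS_0^a$ to $\cS_0^{a+1}$, if $a<-1$. In particular, for $f\in\cS_0^a$ with $a<-3/2$ we have
\begin{equation}\label{eq:transport}
g(t,ty)=-t^{-3/2}\int_t^\infty s^{1/2}f(s,sy)\,ds\in\cS_0^a,\qquad(S+\tfrac32)g=f .
\end{equation}

Let $\cO^a$ be the class of finite sums $\sum_{\ell\in\mathbb{Z}}e^{i\ell\tau}f_\ell$ with $f_\ell\in\cS_0^a$. We regard the coefficients as part of an element, and we compute products and derivatives coefficientwise. Thus $\cO^a\cO^b$ and $\cM^a\cO^b$ are contained in $\cO^{a+b}$, and $\partial\cO^a\subset\cO^a$. From $\partial_\mu\tau=-x_\mu/\tau$ and $\Box\tau=-3/\tau$ we get
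\begin{equation}\label{eq:box}
\Box(e^{i\ell\tau}f)=e^{i\ell\tau}\Bigl(\ell^2f-\frac{2i\ell}{\tau}\bigl(S+\tfrac32\bigr)f+\Box f\Bigr).
\end{equation}

\begin{lem}\label{lem:potentials}
{\rm(a)} We have $\Ar\in\cM^{-\beta}$. On $t\geq1$ we have $\abs{\Ar}\lesssim t^{-\beta}$, and $\abs{\partial^I\Ar}\lesssim t^{-1}$ for $\abs{I}\geq1$.

{\rm(b)} If $a\leq-3$, then $\cE$ maps $\cS_0^a$ to $\cS^{a+2}$. In particular $\Ac=\cE J_\infty\in\cS^{-1}$.
\end{lem}

\begin{proof}
(a) By Kirchhoff's formula, $\abs{\partial^I\Ar(t,x)}$ is bounded by a constant times the mean of
\[
\jb{z}^{-\beta-\abs{I}}+t\jb{z}^{-\beta-\abs{I}-1}
\]
over the sphere $\abs{z-x}=t$. If $r<t$, then $\abs{z}\geq t(1-\abs{y})$ on this sphere, which gives $\Ar\in\cM^{-\beta}$. For any $x$ and any $a>0$, $a\neq2$, the mean of $\jb{z}^{-a}$ is $O(t^{-\min\{a,2\}})$. This gives the other two bounds.

(b) On the support of the integrand in \eqref{eq:Ekernel} we have $r\leq t+2\abs{z}$, and so $t+\abs{z}\geq(t+r)/2$. Therefore, for $g\in\cS_0^a$,
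\[
\abs{\partial^I\cE g(t,x)}\lesssim\int_{\R^3}(t+r+\abs{z})^{a-\abs{I}}\frac{dz}{\abs{z}}\lesssim(t+r)^{a+2-\abs{I}} .\qedhere
\]
\end{proof}

It follows that $\Theta\in\cM^{1-\beta}$. By \eqref{eq:phase} we also have $S\Theta=x^\mu(\Ar+\Ac)_\mu$.

\subsection{The ansatz}
We call a triple $(\varphi,W,V)$ \emph{admissible} if $\varphi$ is a spinor, $W$ and $V$ are real potentials, and
\[
\varphi-\tfrac12\psi_0\in\cO^{-3/2-\delta},\qquad W\in\cS^{-1-\delta},\qquad\Box W\in\cS_0^{-3-\delta},\qquad V\in\cO^{-3}.
\]
Given such a triple, put
\[
\Theta_W(t,ty)=-\int_t^\infty(W_0+y^kW_k)(s,sy)\,ds\in\cM^{-\delta},
\]
and define
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\bA=\Ar+\Ac+W+V,\qquad B=\Ar+\Ac+W-\partial(\Theta+\Theta_W),\qquad\widetilde A=B+V,\\
\widetilde\Psi=(\cL_{\widetilde A}+2)\varphi,\qquad\Psi=e^{i(\Theta+\Theta_W)}\widetilde\Psi .
\end{gathered}
\end{equation}
The phases are chosen so that
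\begin{equation}\label{eq:radial}
B\in\cM^{-\beta},\qquad x^\mu B_\mu=0 .
\end{equation}
By \eqref{eq:gauge} and \eqref{eq:square}, the errors are $e=e^{i(\Theta+\Theta_W)}\widetilde e$ and $h$, where
\begin{equation}\label{eq:errors}
\widetilde e=(\Box-1+\cR_{\widetilde A})\varphi,\qquad h=\Box W+\Box V+J[\widetilde\Psi]-J_\infty .
\end{equation}
Note that the phase does not occur in $h$.

By \eqref{eq:radial}, $B^\mu\partial_\mu$ annihilates $e^{i\ell\tau}$. So the terms $B^\mu\partial_\mu$ and $\partial B$ in $\cR_{\widetilde A}$ lower the order by $1+\beta$. The term $B^\mu B_\mu$ lowers it by $2\beta=1+\delta$, and the terms containing $V$ lower it by at least $3$. Hence
\begin{equation}\label{eq:Rmap}
\cR_{\widetilde A}\,\cO^a\subset\cO^{a-1-\delta}.
\end{equation}
Also, for $f\in\cS_0^a$,
\begin{equation}\label{eq:Lsymbol}
(\cL_{\widetilde A}+2)(e^{i\ell\tau}f)-e^{i\ell\tau}(1-\ell\Gamma)f\in\cO^{a-\beta}.
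\end{equation}
Since $\Gamma b_\pm=\pm b_\pm$, this gives
\begin{equation}\label{eq:leading}
\widetilde\Psi-\psi_0\in\cO^{-3/2-\delta}.
\end{equation}

We say that an admissible triple has \emph{order} $\nu$ if $\widetilde e\in\cO^{-5/2-\nu}$ and $h\in\cO^{-3-\nu}$.

\begin{lem}\label{lem:improve}
There is an admissible triple of order $\delta$. If there is one of order $\nu\geq\delta$, then there is one of order $\nu+\delta$.
\end{lem}

\begin{proof}
For the first claim take $\varphi=\frac12\psi_0$, $W=0$ and $V=-\frac14(J[\psi_0]-J_\infty)$. We have $(\Box-1)\psi_0\in\cO^{-7/2}$ by \eqref{eq:box}, so $\widetilde e\in\cO^{-5/2-\delta}$ by \eqref{eq:Rmap}. By \eqref{eq:J0}, $V$ contains only the harmonics $\ell=\pm2$, so $\Box V-4V\in\cO^{-4}$. Together with \eqref{eq:leading} this gives $h\in\cO^{-3-\delta}$.

Now let $(\varphi,W,V)$ have order $\nu$. We correct it in two steps.

\emph{The spinor.} Write $\widetilde e=\sum e^{i\ell\tau}e_\ell$ and define $\dot\varphi=\sum e^{i\ell\tau}f_\ell$ by
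\[
f_\ell=\frac{e_\ell}{1-\ell^2}\quad\text{if }\abs{\ell}\neq1,\qquad\qquad(S+\tfrac32)f_\ell=\frac{\tau e_\ell}{2i\ell}\quad\text{if }\abs{\ell}=1,
\]
where the second equation is solved by \eqref{eq:transport}. Then $\dot\varphi\in\cO^{-3/2-\nu}$, and $\widetilde e+(\Box-1)\dot\varphi\in\cO^{-7/2-\nu}$ by \eqref{eq:box}. Replace $\varphi$ by $\varphi+\dot\varphi$. By \eqref{eq:Rmap}, the new $\widetilde e$ lies in $\cO^{-5/2-\nu-\delta}$. The spinor $\widetilde\Psi$ changes by an element of $\cO^{-3/2-\nu}$, so the new $h$ still lies in $\cO^{-3-\nu}$.

\emph{The potential.} Write this new error as $h=\sum e^{i\ell\tau}h_\ell$, where $h_{-\ell}$ is the complex conjugate of $h_\ell$. Define the real potentials
\[
\dot W=\cE h_0\in\cS^{-1-\nu},\qquad\dot V=-\sum_{\ell\neq0}\ell^{-2}e^{i\ell\tau}h_\ell\in\cO^{-3-\nu}.
\]
Then $h+\Box\dot W+\Box\dot V\in\cO^{-4-\nu}$ by \eqref{eq:box}. Replace $(W,V)$ by $(W+\dot W,V+\dot V)$. The triple stays admissible, and $\widetilde A$ changes by $\dot B+\dot V$, where
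\[
\dot B=\dot W-\partial\Theta_{\dot W}\in\cM^{-1-\nu},\qquad x^\mu\dot B_\mu=0 .
\]
Consequently $\widetilde\Psi$ changes by an element of $\cO^{-5/2-\nu}$, and $J[\widetilde\Psi]$ by an element of $\cO^{-4-\nu}$. So the new $h$ lies in $\cO^{-4-\nu}$. In the change of $\cR_{\widetilde A}\varphi$, the terms $\dot B^\mu\partial_\mu\varphi$ and $(\partial\dot B)\varphi$ have order $-7/2-\nu$. The quadratic terms containing $\dot B$ have order $-5/2-\nu-\beta$, and the terms containing $\dot V$ have order $-9/2-\nu$. So $\widetilde e$ stays in $\cO^{-5/2-\nu-\delta}$, and the new triple has order $\nu+\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:app}}

\begin{proof}[Proof of Proposition \ref{prop:app}]
Apply Lemma \ref{lem:improve} until $\nu\geq9/2$, and define $(\Psi,\bA)$ by \eqref{eq:ansatz}. Since $\partial(\Theta+\Theta_W)\in\cM^{-\beta}$, all derivatives of $e^{i(\Theta+\Theta_W)}f$ are $O(t^a)$ when $f\in\cO^a$. This gives \eqref{eq:app4}. With \eqref{eq:leading} and $\Theta_W\in\cM^{-\delta}$ it also gives \eqref{eq:app1}. The bounds \eqref{eq:app2} follow from Lemma \ref{lem:potentials} and the classes of $W$ and $V$. The potential $\Ar$ takes values in $\dot H^1$ by energy conservation, since $\beta>1/2$, and $\Ac+W+V$ does so by its decay.

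For \eqref{eq:app3}, the identity \eqref{eq:anti} gives
\[
(1\pm\Gamma)\Lambda^kb_\pm=\Lambda^k(1\mp\Gamma)b_\pm=0 .
\]
By \eqref{eq:Lsymbol} and \eqref{eq:leading} it follows that $(\cL_{\widetilde A}+2)(\Lambda^k\widetilde\Psi)\in\cO^{-3/2-\delta}$. Now use \eqref{eq:gauge}.

It remains to count derivatives. The functions $\widetilde\Psi$, $\Theta$, $\Theta_W$, $W$, $V$, $\widetilde e$ and $h$ are obtained from the data by a fixed list of operations, which depends only on $\beta$. These are sums, products, derivatives, multiplication by powers of $\tau$, ray integrals and $\cE$. For each of them, any one of the bounds that define the class of the output follows from finitely many of the bounds for the inputs. The exponents $p$ in the classes $\cM^a$ that arise do not depend on the data. Hence \eqref{eq:app1}--\eqref{eq:app4} use only finitely many of the bounds \eqref{eq:symbol} for $t^{-3/2}b_\pm$, and finitely many derivatives of $\Ar$. Which ones are used depends only on $\beta$. Since $b_\pm$ vanishes for $\abs{y}\geq1$, we have $\abs{\partial_y^Ib_\pm}\lesssim D(1-\abs{y})^{N-\abs{I}}$ for $\abs{I}\leq N$. So for $N=N(\beta)$ large enough, the same formulas and estimates apply to all data with $\norm{(b_+,b_-,\Ar)}_{N,\beta}\leq D$.
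\end{proof}

\section{Reduced MD equations}\label{sec:reduced}

From now on $(\Psi,\bA)$ is given by Proposition \ref{prop:app}, and $\cG$ is the solution operator of $\cL_{\bA}$. The pair $(\psi,A)=(\Psi+u,\bA+v)$ solves \eqref{eq:rmd} if and only if
\begin{equation}\label{eq:remainder}
\cL_{\bA}u=-\slashed v\Psi-\slashed vu-e,\qquad\Box v=-j[u]-J[u]-h,
\end{equation}
where $j^\mu[u]=2\operatorname{Re}(\overline\Psi\gamma^\mu u)$. The main result of this section is the following.

\begin{prop}\label{prop:exist}
If $T$ is large enough, depending on $\beta$ and $D$, then \eqref{eq:remainder} has a solution $(u,v)\in X_{2,3}\times Y_{2,3}$ with $\norm{u}_{2,3}+\norm{v}_{Y_{2,3}}\leq1$.
\end{prop}

Since $\Psi$ is supported in $r\leq t$, the bound \eqref{eq:app1} gives
\begin{equation}\label{eq:coupling}
\begin{gathered}
\norm{\slashed v\Psi}_{0,\theta+1}\lesssim\norm{v}_{Z_\theta},\qquad
\norm{\slashed v\Psi}_{2,\theta+1}\lesssim\norm{v}_{Z_\theta}+T^{-1}\norm{v}_{Y_{2,\theta}},\\
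\norm{j[u]}_{n,\theta+3/2}\lesssim\norm{u}_{n,\theta}\quad\text{for }n\leq2 .
\end{gathered}
\end{equation}

\subsection{Estimate for the main error term}
A potential $v$ perturbs the spinor by $-\cG(\slashed v\Psi)$. The current of this perturbation in turn generates the potential
\[
\cK v:=\cE j\bigl[-\cG(\slashed v\Psi)\bigr].
\]
Lemma \ref{lem:energy}, \eqref{eq:hardy} and \eqref{eq:coupling} show that $\cK$ is bounded in the norm $Z_\theta$. The next proposition shows that it is small.

\begin{prop}\label{prop:key}
For every $\theta>0$, $T\geq1$ and $v\in Y_{0,\theta}$,
\[
\norm{\cK v}_{Z_\theta}\lesssim T^{-\delta/6}\norm{v}_{Z_\theta}.
\]
\end{prop}

\begin{proof}
We may assume $\norm{v}_{Z_\theta}\leq1$. Let $u=-\cG(\slashed v\Psi)$ and $j=j[u]$. Then
\begin{equation}\label{eq:naive}
\norm{\slashed v\Psi}_{L^2}\lesssim t^{-1-\theta},\qquad\norm{u}_{L^2}\lesssim t^{-\theta},\qquad\norm{j}_{L^2}\lesssim t^{-3/2-\theta}.
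\end{equation}
The current $j$ and the functions $K$, $P$, $Q$ defined below vanish for $r\geq t$.

\emph{Step 1: conservation of charge.} Apply \eqref{eq:green} with $\chi=\Psi$. Since $\overline\Psi\slashed v\Psi$ is real,
\begin{equation}\label{eq:cons}
\partial_\mu j^\mu=2\operatorname{Im}\bigl(-\overline\Psi\slashed v\Psi-\overline e\,u\bigr)=-2\operatorname{Im}(\overline e\,u)=:K,\qquad\norm{K}_{L^2}\lesssim t^{-7-\theta}.
\end{equation}

\emph{Step 2: the spatial current.} Let $\chi^k=\Lambda^k\Psi$ and $\sigma^k=(\cL_{\bA}+2)\chi^k$. Then $j^k-y^kj^0=2\operatorname{Re}(\overline{\chi^k}u)$. Applying \eqref{eq:green} with $\chi=\chi^k$ gives
\[
2\overline{\chi^k}u=i\partial_\mu\bigl(\overline{\chi^k}\gamma^\mu u\bigr)+\overline{\sigma^k}u+\overline{\chi^k}\slashed v\Psi .
\]
Taking real parts, we obtain
\begin{equation}\label{eq:gordon}
j^k=y^kj^0+P^k+\partial_\mu Q^{k\mu},
\end{equation}
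where $P^k=\operatorname{Re}(\overline{\sigma^k}u+\overline{\chi^k}\slashed v\Psi)$ and $Q^{k\mu}=\operatorname{Re}(i\overline{\chi^k}\gamma^\mu u)$. By \eqref{eq:app1}, \eqref{eq:app3} and \eqref{eq:naive},
\begin{equation}\label{eq:PQ}
\norm{P}_{L^2}\lesssim t^{-3/2-\theta-\delta},\qquad\norm{Q}_{L^2}\lesssim t^{-3/2-\theta}.
\end{equation}

\emph{Step 3: integration along rays.} Let $\rho(t,y)=t^3j^0(t,ty)$. It is supported in $\abs{y}\leq1$, and $\norm{\rho(t)}_{L^2}\lesssim t^{-\theta}$. Take $\zeta\in C_c^\infty(\R^3)$ with $\norm{\zeta}_{H^2}\leq1$, and put $\widetilde\zeta(t,x)=\zeta(x/t)$. Then $(\partial_t+y^k\partial_k)\widetilde\zeta=0$, and
\[
\norm{\partial^I\widetilde\zeta(t)}_{L^2(r\leq t)}\lesssim t^{3/2-\abs{I}}\quad\text{for }\abs{I}\leq2 .
\]
Insert \eqref{eq:gordon} into \eqref{eq:cons} and pair with $\widetilde\zeta$. In the sense of distributions in $t$ we get
\[
\frac d{dt}\int_{\R^3}\bigl(j^0\widetilde\zeta-Q^{k0}\partial_k\widetilde\zeta\bigr)\,dx
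=\int_{\R^3}\bigl(K\widetilde\zeta+P^k\partial_k\widetilde\zeta-Q^{k\mu}\partial_\mu\partial_k\widetilde\zeta\bigr)\,dx .
\]
By \eqref{eq:cons} and \eqref{eq:PQ}, the right-hand side is $O(t^{-1-\theta-\delta})$. On the left, $\int Q^{k0}\partial_k\widetilde\zeta\,dx=O(t^{-1-\theta})$, and $\int j^0\widetilde\zeta\,dx=\int\rho\zeta\,dy$ tends to zero as $t\to\infty$. Integrating from infinity gives $\abs{\int\rho\zeta\,dy}\lesssim t^{-\theta-\delta}$. Thus $\norm{\rho(t)}_{H^{-2}}\lesssim t^{-\theta-\delta}$, and by interpolation
\[
\norm{\rho(t)}_{H^{-1}}\lesssim t^{-\theta-\delta/2}.
\]
The same bound holds for $y^k\rho$, because $\rho$ is supported in the unit ball. By \eqref{eq:weaknorm} and \eqref{eq:PQ} we conclude that
\begin{equation}\label{eq:weakj}
\norm{j^0(t)}_{(t)}+\sum_k\norm{(y^kj^0+P^k)(t)}_{(t)}\lesssim t^{-1/2-\theta-\delta/2}.
\end{equation}

\emph{Step 4: the induced potential.} By \eqref{eq:gordon},
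\[
(\cK v)^0=\cE j^0,\qquad(\cK v)^k=\cE(y^kj^0+P^k)+\partial_\mu\cE Q^{k\mu}.
\]
By \eqref{eq:naive}, \eqref{eq:PQ} and \eqref{eq:weakj}, Lemma \ref{lem:local} applies with $\kappa=\delta/2$ to $j^0$ and to $y^kj^0+P^k$. It bounds their contributions in $Z_\theta$ by $CT^{-\delta/6}$. Finally $\norm{\partial\cE Q(t)}_{L^2}\lesssim t^{-1/2-\theta}$ by Lemma \ref{lem:energy}, so the last term contributes $O(T^{-1})$.
\end{proof}

\subsection{The linearized equations}

\begin{lem}\label{lem:linear}
Let $T$ be large enough, depending on $\beta$ and $D$. For every spinor $f\in X_{2,4}$ and every real $g\in X_{2,9/2}$, the system
\begin{equation}\label{eq:linear}
u=\cG(-\slashed v\Psi+f),\qquad v=\cE(j[u]+g)
\end{equation}
has a unique solution $(u,v)\in X_{2,3}\times Y_{2,3}$, and
\[
\norm{u}_{2,3}+\norm{v}_{Y_{2,3}}\lesssim\norm{f}_{2,4}+\norm{g}_{2,9/2}.
\]
\end{lem}

\begin{proof}
Eliminating $u$, we have to solve $v=\cK v+v_0$ with $v_0=\cE(j[\cG f]+g)$. By Lemma \ref{lem:energy} and \eqref{eq:coupling},
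\[
\norm{v_0}_{Y_{2,3}}\lesssim\norm{f}_{2,4}+\norm{g}_{2,9/2}.
\]
On $Y_{2,3}$ we use the norm $\norm{v}_*=\norm{v}_{Z_3}+T^{-1/2}\norm{v}_{Y_{2,3}}$, which is equivalent to the original one for each fixed $T$. By Lemma \ref{lem:energy} and \eqref{eq:coupling},
\begin{equation}\label{eq:Kstar}
\norm{\cG(\slashed v\Psi)}_{2,3}+\norm{\cK v}_{Y_{2,3}}\lesssim\norm{v}_* .
\end{equation}
Together with Proposition \ref{prop:key} this gives
\[
\norm{\cK v}_*\lesssim(T^{-\delta/6}+T^{-1/2})\norm{v}_* .
\]
For large $T$ the operator $\cK$ therefore has norm at most $1/2$. So there is a unique solution $v$, and $\norm{v}_*\leq2\norm{v_0}_*\lesssim\norm{v_0}_{Y_{2,3}}$ by \eqref{eq:hardy}. The stated bounds now follow from \eqref{eq:Kstar}, $v=\cK v+v_0$ and $u=-\cG(\slashed v\Psi)+\cG f$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
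Given $(u,v)$ in the closed unit ball of $X_{2,3}\times Y_{2,3}$, let $\Phi(u,v)$ be the solution of \eqref{eq:linear} with
\[
f=-e-\slashed vu,\qquad g=h+J[u].
\]
By \eqref{eq:app4} and the support property, $\norm{e(t)}_{H^2}+\norm{h(t)}_{H^2}\lesssim t^{-11/2}$. Hence $\norm{e}_{2,4}+\norm{h}_{2,9/2}\lesssim T^{-1}$. The Sobolev inequalities give $\norm{vu}_{H^2}\lesssim\norm{\nabla v}_{H^2}\norm{u}_{H^2}$ for $v\in\dot H^1$, and $H^2$ is an algebra. Therefore
\[
\norm{\slashed vu}_{2,4}\lesssim T^{-5/2}\norm{v}_{Y_{2,3}}\norm{u}_{2,3},\qquad
\norm{\overline{u_1}\gamma^\mu u_2}_{2,9/2}\lesssim T^{-3/2}\norm{u_1}_{2,3}\norm{u_2}_{2,3}.
\]
By Lemma \ref{lem:linear}, $\Phi$ maps the unit ball into a ball of radius $CT^{-1}$, with Lipschitz constant $CT^{-3/2}$. For large $T$ it has a fixed point, which solves \eqref{eq:remainder}.
\end{proof}

\section{MD equations}\label{sec:md}

Let $(\psi,A)$ be the solution of the reduced equations given by Proposition \ref{prop:exist}. By Sobolev embedding it satisfies
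\begin{equation}\label{eq:close}
\norm{\psi-\Psi}_{H^2}+\norm{\psi-\Psi}_{L^\infty}\lesssim t^{-3},\qquad
\norm{\partial(A-\bA)}_{H^2}+\norm{A-\bA}_{L^\infty}\lesssim t^{-7/2}.
\end{equation}

\subsection{Existence of scattering states}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The estimates \eqref{eq:main1} and \eqref{eq:main2} follow from \eqref{eq:close}, \eqref{eq:app1} and \eqref{eq:app2}. It remains to check the gauge condition. We have $\norm{J[\psi]}_{L^2}\leq C\norm{\psi}_{L^\infty}\norm{\psi}_{L^2}\lesssim t^{-3/2}$. The potential $A-\Ar$ solves $\Box(A-\Ar)=-J[\psi]$, and its energy tends to zero by \eqref{eq:main2} and $\Ac\in\cS^{-1}$. Hence $A=\Ar+\cE J[\psi]$. The identity \eqref{eq:green} with $\chi=u=\psi$, which is valid for $\psi\in C(H^2)\cap C^1(H^1)$, gives $\partial^\mu J_\mu[\psi]=0$. Since $\cE$ commutes with derivatives,
\[
\partial^\mu A_\mu=\partial^\mu\Ar_\mu+\cE\bigl(\partial^\mu J_\mu[\psi]\bigr)=0 .
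\]
Thus $\partial^\nu F_{\mu\nu}=-\Box A_\mu=J_\mu[\psi]$, and $(\psi,A)$ solves \eqref{eq:md}.
\end{proof}

\subsection{Uniqueness of scattering states}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume $\ep\leq\delta$. In this proof the constants may also depend on $\ep$ and on the supremum in \eqref{eq:class}. We take the norms \eqref{eq:norms} over $t\geq T_1$, where $T_1\geq\max\{T,T'\}$ will be chosen large. The constants do not depend on $T_1$.

Set $\phi=\psi-\Psi$ and $\phi'=\psi'-\Psi$. By \eqref{eq:class}, \eqref{eq:app1} and \eqref{eq:close}, both are $O(t^{-\ep})$ in $L^2$ and $O(t^{-3/2})$ in $L^\infty$. Hence
\begin{equation}\label{eq:L3}
\norm{\phi}_{L^3}+\norm{\phi'}_{L^3}\lesssim t^{-1/2-2\ep/3}.
\end{equation}
The differences $u=\psi'-\psi$ and $v=A'-A$ satisfy
\begin{equation}\label{eq:diff}
\cL_{\bA}u=-\slashed v\Psi+f,\qquad\Box v=-j[u]-g,
\end{equation}
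where
\[
f=-\slashed v\phi'-\gamma^\mu(A-\bA)_\mu u,\qquad g=J[\phi']-J[\phi].
\]
Note that $\abs{g}\lesssim(\abs{\phi}+\abs{\phi'})\abs{u}$. Let $M=\norm{u}_{0,\ep}$, which is finite. Then $j[u]$ and $g$ are $O(Mt^{-3/2-\ep})$ in $L^2$. Since the energy of $v$ tends to zero, $v=\cE(j[u]+g)$, and Lemma \ref{lem:energy} gives $\norm{v}_{Y_{0,\ep}}\lesssim M$. In particular $\norm{v(t)}_{L^6}\lesssim Mt^{-1/2-\ep}$. By \eqref{eq:L3}, \eqref{eq:close} and \eqref{eq:weaknorm},
\[
\norm{f(t)}_{L^2}\lesssim Mt^{-1-\ep-2\ep/3},\qquad
\norm{g(t)}_{(t)}\lesssim\norm{g(t)}_{L^{6/5}}\lesssim Mt^{-1/2-\ep-2\ep/3}.
\]
Since $\norm{u(t)}_{L^2}\to0$, we have $u=\cG(-\slashed v\Psi+f)$. Therefore
\[
v=\cK v+\cE j[\cG f]+\cE g .
\]
We estimate the first term by Proposition \ref{prop:key} with $\theta=\ep$. We estimate the second by \eqref{eq:hardy}, Lemma \ref{lem:energy} and \eqref{eq:coupling}, and the third by Lemma \ref{lem:local} with $\kappa=2\ep/3$. The result is
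\[
\norm{v}_{Z_\ep}\lesssim T_1^{-\delta/6}\norm{v}_{Z_\ep}+T_1^{-2\ep/9}M .
\]
For large $T_1$ the first term on the right is absorbed. Returning to the equation for $u$, we get
\[
M\lesssim\norm{v}_{Z_\ep}+\norm{f}_{0,\ep+1}\lesssim T_1^{-2\ep/9}M .
\]
Hence $M=0$ if $T_1$ is large. So $u=0$ and $v=0$ for $t\geq T_1$.

On the bounded interval $[\max\{T,T'\},T_1]$, the energy inequalities for \eqref{eq:diff} and the bound $\norm{v}_{L^6}\lesssim\norm{\nabla v}_{L^2}$ give
\[
\norm{u(t)}_{L^2}+\norm{\partial v(t)}_{L^2}\lesssim\int_t^{T_1}\bigl(\norm{u(s)}_{L^2}+\norm{\partial v(s)}_{L^2}\bigr)\,ds .
\]
By Gr\"onwall's inequality $u$ and $v$ vanish there too. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
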